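# Penalized spline estimation of principal components for sparse functional data: exact rates and global minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study penalized spline estimators of several leading principal component functions from $N$ sparsely observed curves, under the matrix Bregman losses of He, Huang and He (2024). Their theorem bounds the error of some local minimizer when the knot number $K$ satisfies $K^2\log K=o(N)$. We treat global minimizers. When the fitted variance function is kept bounded, we prove a smaller risk bound that needs no upper limit on $K$, and we show that its order is exact. Without this constraint, the same rate holds for every loss under their assumptions. For the von Neumann loss it holds whenever the effective dimension $d$ satisfies $d\to\infty$ and $d\log d=o(N)$. For the Gaussian likelihood we locate, up to a logarithmic factor, the knot number at which the global minimizer changes from rate optimal to inconsistent.

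## 1. Introduction and overview of the main results

In sparse functional data, each curve is recorded with noise at a bounded number of random times. The leading principal component functions are often estimated by fitting a reduced-rank spline model (James, Hastie and Sugar, 2000) with a roughness penalty (Zhou, Huang and Carroll, 2008). Paul and Peng (2009) obtained nearly optimal rates for the unpenalized Gaussian likelihood.

The closest work is He, Huang and He (2024), cited below as HHH. Let $p$ be the smoothness of the eigenfunctions, $m$ the spline degree, $q\le m$ the penalty order and $\eta$ the penalty parameter. Put $\zeta=p\wedge(m+1)$ and $J(g)=\int\{g^{(q)}\}^2$. For a covariance function of finite rank, Theorem 4.1 of HHH assumes

$$K\to\infty,\qquad K^2\log K/N\to0,\qquad \eta K^{1+2(q-p)_+}\to0, \tag{1.1}$$

and gives a local minimizer with

$$\|\hat\psi_r-\psi_{0r}\|^2+\eta J(\hat\psi_r)=O_p\Big(\frac{1}{N\eta^{1/(2q)}}\wedge\frac KN+\eta K^{2(q-p)_+}+K^{-2\zeta}\Big). \tag{1.2}$$

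For the global minimizer, HHH prove consistency on a compact parameter set. They also suggest that $K^2$ in (1.1) cannot be replaced by $K$. This leaves three questions.

- What is the exact order of the error for a given pair $(K,\eta)$?
- Does the global minimizer attain it?
- How many knots may be used?

Our answers are expressed through the effective dimension $d$, the bias $\delta$ and the rate $\tau^2$:

$$d=K\wedge\eta^{-1/(2q)},\qquad \delta=\begin{cases}d^{-p},&p\le q,\\ K^{-\zeta}+\eta\, d^{\,q-1/2},&p>q,\end{cases}\qquad \tau^2=\frac dN+\delta^2. \tag{1.3}$$

Theorems 4.1 and 4.3 show that $\tau^2$ is the exact worst-case order of the squared $L_2$ error. Table 1 lists its four forms.

**Table 1.** Exact rates, and the corresponding bias terms in (1.2).

| Case | Exact rate | Best rate | Bias term in (1.2) |
|---|---|---|---|
| I.1: $p\le q$, $\eta\le K^{-2q}$ | $K/N+K^{-2p}$ | $N^{-2p/(2p+1)}$ | $K^{-2p}$ |
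| I.2: $p\le q$, $\eta\ge K^{-2q}$ | $N^{-1}\eta^{-1/(2q)}+\eta^{p/q}$ | $N^{-2p/(2p+1)}$ | $\eta K^{2q-2p}$ |
| II.1: $p>q$, $\eta\le K^{-2q}$ | $K/N+K^{-2\zeta}+\eta^2K^{2q-1}$ | $N^{-2\zeta/(2\zeta+1)}$ | $K^{-2\zeta}+\eta$ |
| II.2: $p>q$, $\eta\ge K^{-2q}$ | $N^{-1}\eta^{-1/(2q)}+\eta^{1+1/(2q)}$ | $N^{-(2q+1)/(2q+2)}$ | $\eta$ |

**I. $p\le q$.** The minimax rate is attained exactly when $d\asymp N^{1/(2p+1)}$. With $\eta\asymp N^{-2q/(2p+1)}$, every $K\gtrsim N^{1/(2p+1)}$ is optimal. For $p<q$, the bound (1.2) is optimal only for $K\asymp N^{1/(2p+1)}$.

**II. $p>q$.** In Case II.1 the best rate is attained exactly when $K\asymp N^{1/(2\zeta+1)}$ and $\eta\lesssim K^{1/2-\zeta-q}$. In Case II.2 the best rate improves on the $N^{-2q/(2q+1)}$ given by (1.2). These gains concern the $L_2$ error, since $\eta J(\hat\psi_r)$ is typically of order $\eta$ here.

Theorems 4.1 and 4.3 keep the fitted variance function below a fixed constant. Theorem 4.4 removes this constraint. It covers every loss under (1.1). For the Frobenius and von Neumann losses it also shows that $K^2$ in (1.1) can be replaced by $K$. Theorem 4.5 shows that this fails for the global minimizer of the Gaussian likelihood.

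The optimized minimax rate itself is known (Hall, Müller and Wang, 2006; HHH). Yan and Yao (2026) extend the minimax theory to diverging indices and dense designs, using eigenfunctions of a sieve covariance estimator. Our subject is the nonconvex penalized estimator over the whole range of its tuning parameters. For penalized splines in regression and other concave models, see Claeskens, Krivobokova and Opsomer (2009), Xiao (2019) and Huang and Su (2021). The bias in Case II.2 is the boundary effect found by Rice and Rosenblatt (1983) for cubic smoothing splines.

The proofs use the penalty-weighted norm of Huang and Su (2021) and HHH. We replace the local manifold expansion of HHH by a contraction argument for the factor $f$ in $\mathcal C(u,v)=f(u)^{\mathsf T}f(v)$. A bound on $|f|$ plays the role of the spikiness bound in matrix completion (Negahban and Wainwright, 2012). To remove it, we use the fact that large values of $f$ are visible on the diagonal of the sample covariance matrices.

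Sections 2 and 3 describe the estimator and the loss, and Section 4 states the results. Sections 5 and 6 develop the tools, Section 7 gives the proofs, and Section 8 lists what remains open.

**Notation.** We write $\|\cdot\|$ for the $L_2$ norm on $[0,1]$ or $[0,1]^2$, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_F$, $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. The Sobolev space of order $k$ is $W^k$, and $J(g,h)=\int g^{(q)}h^{(q)}$. For vector functions, $J$ and squared norms are summed over components. Positive constants $c,C$ may change from line to line and never depend on $N,K,\eta$. "With high probability" means with probability tending to one.

## 2. Penalized spline estimation for FPCA

### 2.1. Principal components and sparse samples

The data are $y_{nj}=x_n(u_{nj})+\epsilon_{nj}$ for $j\le M_n$ and $n\le N$, independent across $n$. The centered curves have covariance function $\mathcal K$ on $[0,1]^2$, with eigenvalues $\lambda_{01}\ge\lambda_{02}\ge\cdots$ and eigenfunctions $\psi_{0r}$. The noise variance is $s_0$. The integers $R,p\ge1$ are fixed.

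**Condition 1.** The function $\mathcal K$ is continuous and $\mathcal K(u,u)\le C_u$. For $r\le R$, $\|\psi_{0r}\|_{W^p}\le C_\psi$ and $\lambda_{0r}-\lambda_{0,r+1}\ge C_E>0$.

**Condition 2.** We have $2\le M_n\le\overline M$. The $u_{nj}$ are i.i.d. with a density bounded above and away from zero on $[0,1]$.

**Condition 3.** Given $\mathbf u_n=(u_{nj})_j$, the matrix $\mathbf S_n=\mathbf y_n\mathbf y_n^{\mathsf T}$ has mean $\mathbf K_n=[\mathcal K(u_{nj},u_{nk})]_{j,k}+s_0\mathbf I$, and $\mathbb E(|\mathbf y_n|^4\mid\mathbf u_n)\le C$.

These hold in the setting of HHH. Put

$$f_0=(\lambda_{0r}^{1/2}\psi_{0r})_{r\le R},\qquad \omega_R=\sup_{u,v}|\mathcal K(u,v)-f_0(u)^{\mathsf T}f_0(v)|,\qquad w_n=1+|\mathbf y_n|^2.$$

Then $|f_0|^2\le C_u$ and $\|\mathbf S_n-\mathbf K_n\|_F\le Cw_n$.

### 2.2. The working model and the estimator

Let $\mathbb G$ be the space of splines of degree $m$ with simple knots that cut $[0,1]$ into $K$ intervals of length $\asymp1/K$. Let $1\le q\le m$ and $0\le\eta\le1$.

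A parameter $\theta$ consists of orthonormal $\psi_1,\dots,\psi_R\in\mathbb G$, numbers $\lambda_1\ge\dots\ge\lambda_R\ge0$, and a noise variance $s\in[b_1,b_2]$. Here $0<b_1\le s_0\le b_2$ are fixed, and $b_1=b_2$ is the case of known variance. Signs are chosen so that $\int\psi_r\psi_{0r}\ge0$. Put

$$f=(\lambda_r^{1/2}\psi_r)_{r\le R},\qquad \mathcal C_f(u,v)=f(u)^{\mathsf T}f(v),\qquad \mathbf C_n=[\mathcal C_f(u_{nj},u_{nk})]_{j,k}+s\mathbf I.$$

Let $\mathbb S_\infty$ be the set of all parameters. For a constant $B$ with $B^2\ge C_u+1$, let $\mathbb S_B$ be the subset on which $\sup_u\mathcal C_f(u,u)\le B^2$, that is, $|f|\le B$.

With the loss $\mathcal L$ of Section 3, the criterion is

$$\ell(\theta)=\mathcal L(f,s)+\eta P(\theta),\qquad P(\theta)=\sum_{r\le R}J(\psi_r).$$

An *estimator over $\mathbb S$* is any measurable $\hat\theta\in\mathbb S$ with $\ell(\hat\theta)\le\inf_{\mathbb S}\ell+1/N$. This includes every global minimizer. The error is measured by

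$$\mathcal E(\theta)=\sum_{r\le R}\{\|\psi_r-\psi_{0r}\|^2+(\lambda_r-\lambda_{0r})^2\}+(s-s_0)^2.$$

## 3. The divergence loss

As in HHH, the seed function $\varphi$ has a nonconstant matrix monotone derivative on $(0,\infty)$. By Löwner's representation (Bhatia, 1997, Chapter V),

$$\varphi''(t)=\beta+\int_0^\infty(\xi+t)^{-2}\,d\mu(\xi)$$

for some $\beta\ge0$ and some nonnegative measure $\mu$. Hence $\varphi$ is smooth, $\varphi''$ is positive and nonincreasing, and $t^2\varphi''(t)$ is nondecreasing.

The seeds $t^2$, $t\log t-t$ and $-\log t$ give the Frobenius, von Neumann and LogDet losses. The last is the Gaussian negative log-likelihood. We call the loss *coercive* if $\liminf_{t\to\infty}t\varphi''(t)>0$. The first two losses are coercive, and LogDet is not.

The loss of HHH is $N^{-1}\sum_nM_n^{-2}\operatorname{tr}\{-\varphi(\mathbf C_n)-\varphi'(\mathbf C_n)(\mathbf S_n-\mathbf C_n)\}$. Up to a term free of the parameter, it equals $\mathcal L=N^{-1}\sum_nl_n$, where

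$$l_n(f,s)=M_n^{-2}\{\mathcal D_n-\langle\varphi'(\mathbf C_n)-\varphi'(\mathbf K_n),\mathbf S_n-\mathbf K_n\rangle\},$$

$$\mathcal D_n=\mathcal D_n(f,s)=\operatorname{tr}\{\varphi(\mathbf K_n)-\varphi(\mathbf C_n)-\varphi'(\mathbf C_n)(\mathbf K_n-\mathbf C_n)\}.$$

These formulas make sense for any $f:[0,1]\to\mathbb R^R$. The risk is $Q=\mathbb E\mathcal L=N^{-1}\sum_nM_n^{-2}\mathbb E\mathcal D_n\ge0$.

Put $x_0=b_2+\overline MC_u$, which bounds the eigenvalues of $\mathbf K_n$. Define

$$G(H)=\int_{x_0}^{x_0\vee H^2}(t-x_0)\varphi''(t)\,dt,\qquad \gamma(H)=1+\varphi'(b_1+H^2)-\varphi'(b_1).$$

**Lemma 3.1.** *Let $s\in[b_1,b_2]$. Only the constants in (i) depend on $B$.*

1. *If $|f|\le B$, then $\mathcal D_n\asymp\|\mathbf C_n-\mathbf K_n\|_F^2$. Moreover, $\mathcal D_n$ and $\varphi'(\mathbf C_n)$ have bounded first and second derivatives in $(f(u_{n1}),\dots,f(u_{nM_n}),s)$.*
2. *$\|\varphi'(\mathbf C_n)-\varphi'(\mathbf K_n)\|_F^2\le C\mathcal D_n$.*
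3. *With $H=\max_j|f(u_{nj})|$, we have $\mathcal D_n\ge G(H)$ and $\|\varphi'(\mathbf C_n)-\varphi'(\mathbf K_n)\|_F\le C\gamma(H)$.*
4. *As $H\to\infty$, $G(H)\to\infty$, $\gamma(H)\le CH^2$ and $\gamma(H)^2\le CG(H/4)$. For a coercive loss, $G(H)\ge cH^2$ for large $H$.*

*Proof.* Let $(k_i,\mathbf a_i)$ and $(c_j,\mathbf b_j)$ be the eigenpairs of $\mathbf K_n$ and $\mathbf C_n$, and put $\pi_{ij}=(\mathbf a_i^{\mathsf T}\mathbf b_j)^2$. Expanding the traces, as in Kulis, Sustik and Dhillon (2009), gives

$$\mathcal D_n=\sum_{i,j}\pi_{ij}\int_{k_i}^{c_j}(t-k_i)\varphi''(t)\,dt,\qquad \|\varphi'(\mathbf C_n)-\varphi'(\mathbf K_n)\|_F^2=\sum_{i,j}\pi_{ij}\{\varphi'(c_j)-\varphi'(k_i)\}^2.$$

Likewise $\|\mathbf C_n-\mathbf K_n\|_F^2=\sum\pi_{ij}(c_j-k_i)^2$. Part (i) follows by smoothness and compactness.

For $k,c\ge b_1$ we have $|t-k|\ge|\varphi'(t)-\varphi'(k)|/\varphi''(b_1)$ between $k$ and $c$. Therefore

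$$\int_k^c(t-k)\varphi''(t)\,dt\ge\frac{\{\varphi'(c)-\varphi'(k)\}^2}{2\varphi''(b_1)}, \tag{3.1}$$

which proves (ii).

The largest $c_j$ lies in $[H^2,b_2+\overline MH^2]$. Keeping only this $j$ and using $k_i\le x_0$ gives the first bound in (iii). The second follows from the concavity of $\varphi'$.

For (iv), the bound $\varphi''(t)\ge ct^{-2}$ for $t\ge x_0$ gives $G\to\infty$. Concavity gives $\gamma(H)\le CH^2$ and $\gamma(H)\le16\gamma(H/4)$. By (3.1), $\gamma(H/4)\le C+CG(H/4)^{1/2}$. The last claim follows from the definition of $G$. ∎

## 4. Main results

Conditions 1–3 are assumed throughout, and $d,\delta,\tau$ are given by (1.3). Note that $\eta d^{2q}\le1$ and $\delta\le2/d$.

**Theorem 4.1 (risk bound).** *There are constants $d_0$ and $C$ with the following property. For all $N,K,\eta$ with $d\ge d_0$, every estimator over $\mathbb S_B$ satisfies*

$$\mathbb E\,\mathcal E(\hat\theta)\le C(\tau^2+\omega_R^2),\qquad \mathbb E\,\eta P(\hat\theta)\le C(\tau^2+\omega_R^2+\eta d^{2(q-p)_+}).$$

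**Corollary 4.2.** *Suppose $d\to\infty$, $d^2/N\to0$ and $d\omega_R^2\to0$, with $K$ otherwise arbitrary. With high probability, an exact minimizer over $\mathbb S_B$ is a local minimizer of $\ell$ without the constraint $|f|\le B$. If $b_1<s_0<b_2$, the constraint on $s$ is also inactive.*

When $\omega_R=0$, both bounds in Theorem 4.1 are at most of the order (1.2), and (1.1) implies the assumptions of the corollary. Thus these statements contain Theorem 4.1 of HHH.

For the lower bounds we use the *Gaussian model*. It has $R=1$, $M_n=2$, uniform observation times, and $y_{nj}=\xi_n\psi_0(u_{nj})+\epsilon_{nj}$ with independent standard normal $\xi_n$ and $\epsilon_{nj}$. Let $\mathcal F$ be the set of $\psi_0$ with $\|\psi_0\|=1$, $|\psi_0|\le2$ and $\|\psi_0\|_{W^p}\le C_\psi$, where $C_\psi$ is sufficiently large. Take $C_u=4$.

**Theorem 4.3 (the rate is exact).** *In the Gaussian model, let $d\to\infty$ and $d/N\to0$. For every loss and every estimator over $\mathbb S_B$,*

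$$\sup_{\psi_0\in\mathcal F}\mathbb E\|\hat\psi_1-\psi_0\|^2\asymp\tau^2.$$

We now drop the bound $B$. Put $\alpha=d^{-2q/(2q+1)}$, and consider three alternative side conditions:

- **(A1)** $\varphi'(t)=O(t^{1/2})$ as $t\to\infty$;
- **(A2)** $\mathbb E\{\exp(c|\mathbf y_n|^2)\mid\mathbf u_n\}\le C$ for some constants $c,C>0$;
- **(A3)** $d^2/N\to0$.

**Theorem 4.4 (unrestricted global minimizer).** *Let $\omega_R=0$ and $d\to\infty$. Assume one of the following.*

*(a) The loss is arbitrary, $d^2/N\to0$, $K\log K/N\to0$ and $K/(N\alpha)\to0$.*

*(b) The loss is coercive, $d\log d/N\to0$, and either $K\lesssim d$ or one of (A1)–(A3) holds.*

*Then every estimator over $\mathbb S_\infty$ satisfies*

$$\mathcal E(\hat\theta)=O_p(\tau^2),\qquad \eta P(\hat\theta)=O_p(\tau^2+\eta d^{2(q-p)_+}).$$

*With high probability, the infimum of $\ell$ over $\mathbb S_\infty$ is attained.*

Assumption (1.1) implies (a). The von Neumann loss satisfies (A1), so it needs only $d\to\infty$ and $d\log d/N\to0$. The same is true of the Frobenius loss if the data are sub-Gaussian or if $\eta\lesssim K^{-2q}$.

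**Theorem 4.5 (failure of the Gaussian likelihood).** *Take the Gaussian model with $\psi_0\equiv1$ and the LogDet loss. Suppose*

$$d\to\infty,\qquad \frac{d\log d}{N}\to0,\qquad \frac{K\wedge N}{d}\to\infty,\qquad \frac{K\wedge N}{N\alpha\log N}\to\infty.$$

*Then every estimator over $\mathbb S_\infty$ has $\hat\lambda_1\to\infty$ and $\|\hat\psi_1-\psi_0\|^2\to2$ in probability.*

For example, let $p=q=2$ and $\eta=N^{-4/5}$. The unrestricted penalized likelihood estimator is rate optimal when $N^{1/5}\lesssim K\ll N^{21/25}$. It is inconsistent in the model of Theorem 4.5 when $K\gg N^{21/25}\log N$. The estimator over $\mathbb S_B$ is rate optimal for every $K\gtrsim N^{1/5}$.

## 5. Spline approximation and the empirical process

### 5.1. A comparison point

For $D\ge1$, put $\|g\|_D^2=\|g\|^2+D^{-2q}J(g)$. The Sobolev inequalities, rescaled to intervals of length about $1/D$, give

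$$\|g'\|\le CD\|g\|_D,\qquad \|g^{(k)}\|_\infty\le CD^{k+1/2}\|g\|_D\quad(0\le k<q). \tag{5.1}$$

Markov's inequality gives $J(g)\le CK^{2q}\|g\|^2$ on $\mathbb G$. Hence

$$\|g\|^2+\eta J(g)\le\|g\|_d^2\le C\{\|g\|^2+\eta J(g)\},\qquad g\in\mathbb G. \tag{5.2}$$

We also use standard spline approximation (Schumaker, 1981, Section 6.4). If $\psi\in W^k$ with $1\le k\le m+1$, some $g\in\mathbb G$ satisfies

$$\|(g-\psi)^{(j)}\|\le CK^{j-k}\|\psi\|_{W^k},\qquad 0\le j\le k\wedge m. \tag{5.3}$$

Call $\bar\theta\in\mathbb S_B$ a *comparison point of accuracy $a\le1$* if it has the true eigenvalues and noise variance, and if for all $r\le R$ and $g\in\mathbb G$,

$$\|\bar\psi_r-\psi_{0r}\|\le a,\qquad \eta|J(g,\bar\psi_r)|\le a\|g\|_d. \tag{5.4}$$

Taking $g=\bar\psi_r$ and using (5.2) shows that $\|\bar\psi_r\|_d\le C$.

**Lemma 5.1.** *For $d\ge d_0$ there is a comparison point of accuracy $C\delta$ with $|\bar f|^2\le C_u+1/2$ and $P(\bar\theta)\le Cd^{2(q-p)_+}$.*

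*Proof.* Let $p\le q$. Extend $\psi_{0r}$ to $W^p(\mathbb R)$ and convolve it with a smooth kernel of order $p$ and bandwidth $1/d$. The result $\psi^*$ satisfies $\|\psi^*-\psi_{0r}\|\le Cd^{-p}$ and $\|\psi^*\|_{W^k}\le Cd^{(k-p)_+}$ for $k\le q$. Apply (5.3) to $\psi^*$ with $k=q$. As $K\ge d$, we obtain $g_r\in\mathbb G$ with

$$\|g_r-\psi_{0r}\|\le Cd^{-p},\qquad \|g_r'\|\le C,\qquad J(g_r)\le Cd^{2(q-p)}.$$

For $p>q$, apply (5.3) to $\psi_{0r}$ with $k=\zeta\ge q+1$. This gives

$$\|g_r-\psi_{0r}\|\le CK^{-\zeta},\qquad \|g_r'\|\le C,\qquad J(g_r-\psi_{0r})\le CK^{-2}.$$

The Gram matrix $\Gamma$ of the $g_r$ differs from $\mathbf I$ by $O(d^{-p})$ or $O(K^{-\zeta})$, respectively. So the orthonormal system $\bar\psi=\Gamma^{-1/2}(g_r)_r$ obeys the same bounds. The inequality $\|e\|_\infty^2\le\|e\|^2+2\|e\|\|e'\|$ gives $\|\bar f-f_0\|_\infty^2\le C/d$, which bounds $|\bar f|$.

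It remains to check the second part of (5.4). For $p\le q$,

$$\eta|J(g,\bar\psi_r)|\le C\eta d^{2q-p}\|g\|_d\le Cd^{-p}\|g\|_d.$$

For $p>q$, one integration by parts gives $|J(g,\psi_{0r})|\le C\|g^{(q-1)}\|_\infty$. By (5.1),

$$|J(g,\bar\psi_r)|\le C\|g^{(q-1)}\|_\infty+CK^{-1}J(g)^{1/2}\le Cd^{\,q-1/2}\|g\|_d.\qquad∎$$

### 5.2. Supremum of the empirical process

The next lemma combines the offset process of Liang, Rakhlin and Sridharan (2015) with the Gaussian contraction argument of Bartlett and Mendelson (2002).

**Lemma 5.2.** *Let $\mathbb H$ be a separable Hilbert space. Let $z\mapsto(h_z,t_z)$ be linear, with $h_z:[0,1]\to\mathbb R^R$, $t_z\in\mathbb R$ and $\sup_u|h_z(u)|^2+t_z^2\le\nu\|z\|_{\mathbb H}^2$. Let $0\in\mathcal T\subset\mathbb H$. Suppose $V_n(z)$, $z\in\mathcal T$, depends only on the $n$th curve's data, $V_n(0)=0$, and*

$$|V_n(z)-V_n(z')|^2\le L^2w_n^2\Big\{\sum_j|h_{z-z'}(u_{nj})|^2+t_{z-z'}^2\Big\}.$$

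*Then*

$$\mathbb E\sup_{z\in\mathcal T}\Big[\Big|\frac1N\sum_n\{V_n(z)-\mathbb EV_n(z)\}\Big|-\|z\|_{\mathbb H}^2\Big]\le\frac{CL^2\nu}{N}.$$

*Proof.* The supremum for each sign is nonnegative, so it suffices to treat one sign. By symmetrization and Jensen's inequality, its expectation is at most

$$\mathbb E\sup_z\Big[\frac{\sqrt{2\pi}}{N}\sum_ng_nV_n(z)-\|z\|_{\mathbb H}^2\Big],$$

where the $g_n$ are independent standard normal variables.

Condition on the data. The Sudakov–Fernique inequality states that, for two Gaussian processes with the same mean function, the one with larger increment variances has the larger expected supremum (Adler and Taylor, 2007, Theorem 2.2.3). We may therefore replace $N^{-1}\sum_ng_nV_n(z)$ by

$$\frac LN\sum_nw_n\Big\{\sum_j\mathbf g_{nj}^{\mathsf T}h_z(u_{nj})+g_{n0}t_z\Big\}=\langle\Xi,z\rangle_{\mathbb H},$$

with new independent standard normal coefficients. Each evaluation functional has squared norm at most $\nu$, so $\mathbb E\|\Xi\|_{\mathbb H}^2\le CL^2\nu/N$. Finally, $\sqrt{2\pi}\langle\Xi,z\rangle_{\mathbb H}-\|z\|_{\mathbb H}^2\le(\pi/2)\|\Xi\|_{\mathbb H}^2$. ∎

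## 6. Behavior of the criterion

### 6.1. Bounded parameters

Let $f$ be any square integrable function, not necessarily a spline, and let $(\lambda_r,\psi_r)_{r\le R}$ be the leading eigenpairs of $\mathcal C_f$. The standard perturbation bounds (Bosq, 2000, Lemmas 4.2 and 4.3) are

$$|\lambda_r-\lambda_{0r}|\le\|\mathcal C_f-\mathcal K\|,\qquad \|\psi_r-\psi_{0r}\|\le2\sqrt2\,C_E^{-1}\|\mathcal C_f-\mathcal K\|. \tag{6.1}$$

**Lemma 6.1.** *Let $|f|\le B$ and $s\in[b_1,b_2]$, and compute $\mathcal E$ from these eigenpairs and $s$. Then*

$$\|\mathcal C_f-\mathcal K\|^2\le CQ(f,s),\qquad \mathcal E\le C\{Q(f,s)+\omega_R^2\},\qquad Q(f,s_0)\le C(\|f-f_0\|^2+\omega_R^2).$$

*Moreover, $\|\mathbf Of-f_0\|^2\le CQ(f,s)$ for some orthogonal matrix $\mathbf O$.*

*Proof.* Lemma 3.1(i) and Condition 2 give

$$Q(f,s)\asymp\|\mathcal C_f-\mathcal K\|^2+\int\{\mathcal C_f(u,u)-\mathcal K(u,u)+s-s_0\}^2du.$$

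This proves the first and third bounds, and (6.1) controls the eigenpairs. The expression in braces has integral $\sum_{r\le R}(\lambda_r-\lambda_{0r})+s-s_0+O(\omega_R)$, which controls $s-s_0$.

Finally, $\mathbf Of=(\lambda_r^{1/2}\psi_r)_r$ for some orthogonal $\mathbf O$, and $|\lambda_r^{1/2}-\lambda_{0r}^{1/2}|\le C_E^{-1/2}|\lambda_r-\lambda_{0r}|$. ∎

**Proposition 6.2.** *Let $\bar\theta$ be a comparison point of accuracy $a$, and put*

$$\Delta^2(\theta)=\sum_r\{\|\psi_r-\bar\psi_r\|_d^2+(\lambda_r-\lambda_{0r})^2\}+(s-s_0)^2.$$

*There is a random variable $Z\ge0$ with $\mathbb EZ\le Cd/N$ such that, for all $\theta\in\mathbb S_B$,*

$$c\Delta^2(\theta)\le\ell(\theta)-\ell(\bar\theta)+Z+C(a^2+\omega_R^2).$$

*Proof.* Expand the penalty as

$$P(\theta)-P(\bar\theta)=\sum_r\{J(\psi_r-\bar\psi_r)+2J(\psi_r-\bar\psi_r,\bar\psi_r)\}.$$

Lemma 6.1, (5.2) and (5.4) then give

$$(Q+\eta P)(\theta)-(Q+\eta P)(\bar\theta)\ge c\Delta^2-Ca\Delta-C(a^2+\omega_R^2). \tag{6.2}$$

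Since $\lambda_r\le B^2$ and $\|\bar\psi_r\|_d\le C$, we also have

$$\|f-\bar f\|_d\le C\Delta. \tag{6.3}$$

Apply Lemma 5.2 to $z=(f-\bar f,s-s_0)$ and $V_n=l_n(f,s)-l_n(\bar f,s_0)$, with $\|(h,t)\|_{\mathbb H}^2=\varepsilon(\|h\|_d^2+t^2)$. Lemma 3.1(i) gives the Lipschitz condition, and (5.1) gives $\nu\le Cd/\varepsilon$. Thus

$$|(\mathcal L-Q)(\theta)-(\mathcal L-Q)(\bar\theta)|\le C\varepsilon\Delta^2+Z,\qquad \mathbb EZ\le\frac{Cd}{\varepsilon N}.$$

Choose a small constant $\varepsilon$ and combine this with (6.2). ∎

### 6.2. Unbounded parameters

In this subsection $\omega_R=0$ and $d\to\infty$. We fix a comparison point with

$$|\bar f|^2\le C_u+1,\qquad \|\bar f-f_0\|\le C/d,\qquad P(\bar\theta)\le Cd^{2q-2}. \tag{6.4}$$

The point of Lemma 5.1 qualifies.

We use two partitions of $[0,1]$ into $D$ cells $I_i$. The *knot partition* has $D=K$, and for it we set $\mathcal R(f)=0$. An *equal partition* has $d\le D\lesssim d$ cells of equal length, and for it we set $\mathcal R(f)=D^{-2q}J(f)$.

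For $f\in\mathbb G^R$, put $H_i=\sup_{I_i}|f|$ and call $I_i$ *high* if $H_i>B$. Let $\tilde f$ equal $0$ on high cells and $f$ elsewhere. Define

$$U(f,s)=Q(\tilde f,s)+\frac1D\sum_{i\text{ high}}\{G(H_i/4)\wedge H_i^2\}.$$

**Proposition 6.3.** *Let $D\log D/N\to0$. For an equal partition, assume also one of (A1)–(A3). There are constants $B,c,C$, independent of the partition, such that with high probability*

$$\mathcal L(f,s)-\mathcal L(\bar f,s_0)\ge cU(f,s)-C\mathcal R(f)-Z\qquad\text{for all }f\in\mathbb G^R,\ s\in[b_1,b_2].$$

*Here $Z\ge0$ and $\mathbb EZ\le C(D/N+d^{-2})$. The constant $B$ may be taken so large that every summand in $U$ is at least one.*

*Proof.* **Step 1: splitting the loss.** Choose $\kappa\in(0,1/2]$, depending on $B$, such that $\kappa\mathcal D_n(g,s)\le1$ whenever $|g|\le B$. Put

$$F_n(g,s)=l_n(g,s)-(1-\kappa)M_n^{-2}\mathcal D_n(g,s).$$

We claim that, with $C$ independent of $B$,

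$$l_n(f,s)-F_n(\tilde f,s)\ge\frac{\mathcal D_n(f,s)}{2M_n^2}-Cw_n\sum_j\sum_{i\text{ high}}\gamma(H_i)\mathbf 1(u_{nj}\in I_i). \tag{6.5}$$

If no $u_{nj}$ lies in a high cell, then $f=\tilde f$ at these points, and (6.5) follows from $\kappa\le1/2$. Otherwise, use $\kappa\mathcal D_n(\tilde f,s)\le1$ and apply Lemma 3.1(iii) to both $f$ and $\tilde f$.

**Step 2: the high cells.** Put

$$\bar w_i=\frac DN\sum_{n,j}w_n\mathbf 1(u_{nj}\in I_i),\qquad v_i=(\bar w_i-\mathbb E\bar w_i)_+.$$

Then $\mathbb E\bar w_i\le C$ and $\mathbb Ev_i^2\le CD/N$.

On $I_i$, the function $f$ is within $r_i$ of a vector polynomial $\pi_i$ of degree at most $m$. For the knot partition, $r_i=0$. For an equal partition, Taylor's formula allows $r_i^2=D^{1-2q}\int_{I_i}|f^{(q)}|^2$. In both cases $D^{-1}\sum_ir_i^2=\mathcal R(f)$. Call a high cell *regular* if $r_i\le H_i/8$, and *rough* otherwise.

Divide every cell into $8m^2$ equal subcells. By Markov's polynomial inequality, $|\pi_i|\ge\frac12\sup_{I_i}|\pi_i|$ throughout one subcell of $I_i$. If the cell is regular, then $|f|\ge H_i/4$ on that subcell.

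By the Chernoff bound, with high probability every subcell contains at least $cN/D$ of the points $u_{n1}$. On this event, (6.5) and Lemma 3.1(iii) give

$$\frac1N\sum_n\{l_n(f,s)-F_n(\tilde f,s)\}\ge\frac{c_1}D\sum_{i\text{ regular}}G(H_i/4)-\frac{C_1}D\sum_{i\text{ high}}\gamma(H_i)(1+v_i),$$

where $c_1$ and $C_1$ do not depend on $B$. By Lemma 3.1(iv), we can fix $B$ so large that every high cell satisfies

$$C_1\gamma(H_i)(1+v_i)\le\tfrac12c_1G(H_i/4)+Cv_i^2.$$

This handles the regular cells.

Rough cells occur only for equal partitions. For them we show

$$\gamma(H_i)(1+v_i)\le C(H_i^2+v_i^2)\le C(r_i^2+v_i^2).$$

Under (A1), this follows from $\gamma(H)\le CH$. In the other two cases it follows from $\gamma(H)\le CH^2$, because $\max_iv_i\le1$ with high probability. Under (A3), Chebyshev's inequality bounds the exceptional probability by $CD^2/N$. Under (A2), the summands $w_n\sum_j\mathbf 1(u_{nj}\in I_i)$ have $k$th moments at most $k!\,C^k/D$, so Bernstein's inequality bounds it by $De^{-cN/D}$.

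Using $H_i^2\le64r_i^2$ on rough cells once more, we conclude that

$$\frac1N\sum_n\{l_n(f,s)-F_n(\tilde f,s)\}\ge\frac cD\sum_{i\text{ high}}\{G(H_i/4)\wedge H_i^2\}-C\mathcal R(f)-\frac CD\sum_iv_i^2. \tag{6.6}$$

**Step 3: the bounded part.** Choose $\mathbf O$ for $\tilde f$ as in Lemma 6.1, and note that $F_n(\mathbf O\tilde f,s)=F_n(\tilde f,s)$. We apply Lemma 5.2 to $F_n(\bar f+h,s_0+t)-F_n(\bar f,s_0)$, over $|\bar f+h|\le B$ and $s_0+t\in[b_1,b_2]$.

For the knot partition, $h$ ranges over piecewise polynomials of degree at most $m$, and $\|(h,t)\|_{\mathbb H}^2=\varepsilon(\|h\|^2+t^2)$. For an equal partition, $h$ ranges over piecewise $W^q$ functions, and we add $\varepsilon D^{-2q}\sum_i\int_{I_i}|h^{(q)}|^2$ to this squared norm. In both cases $\nu\le CD/\varepsilon$.

At $z=(\mathbf O\tilde f-\bar f,s-s_0)$, Lemma 6.1 and (6.4) give

$$\|z\|_{\mathbb H}^2\le C\varepsilon\{Q(\tilde f,s)+\mathcal R(f)+d^{-2}\}.$$

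Also $N^{-1}\sum_n\mathbb EF_n=\kappa Q$ and $Q(\bar f,s_0)\le Cd^{-2}$. For a small constant $\varepsilon$, it follows that

$$\frac1N\sum_n\{F_n(\tilde f,s)-F_n(\bar f,s_0)\}\ge\frac\kappa2Q(\tilde f,s)-C\mathcal R(f)-Cd^{-2}-Z', \tag{6.7}$$

with $Z'\ge0$ and $\mathbb EZ'\le CD/N$. Finally, $\mathcal L(\bar f,s_0)-N^{-1}\sum_nF_n(\bar f,s_0)$ is nonnegative and has mean at most $Cd^{-2}$. Adding (6.6) and (6.7) completes the proof. ∎

**Corollary 6.4.** *Let $d\log d/N\to0$, and assume $K\lesssim d$ or one of (A1)–(A3). For each fixed $\Lambda$ there is a partition with $D\asymp d$ such that, uniformly over $\theta\in\mathbb S_\infty$ with $\lambda_1\le\Lambda$,*

$$cU(f,s)+\tfrac12\eta P(\theta)\le\ell(\theta)-\ell(\bar\theta)+O_p(d/N+d^{-2}).$$

*Proof.* Let $A$ be a large constant. If $K\le Ad$, use the knot partition. Otherwise $\eta=d^{-2q}$, and we use the equal partition with $D=\lceil Ad\rceil$. Since $J(f)\le\lambda_1P(\theta)$,

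$$C\mathcal R(f)\le CA^{-2q}\Lambda\,\eta P(\theta)\le\tfrac12\eta P(\theta).$$

Now apply Proposition 6.3, and note that $\eta P(\bar\theta)\le Cd^{-2}$. ∎

**Lemma 6.5.** *Let $d\log d/N\to0$, and let $\hat\theta$ be an estimator over $\mathbb S_\infty$. For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for large $N$, the following holds with probability at least $1-\varepsilon$. Some function $\underline\psi\ge0$ satisfies*

$$\big\||\hat\psi_1|-\underline\psi\big\|\le\varepsilon,\qquad \int G(\hat\lambda_1^{1/2}\underline\psi)\le C_\varepsilon.$$

*Proof.* Lemma 3.1(ii) gives $l_n\ge\frac12M_n^{-2}\mathcal D_n-Cw_n^2$. Since $\ell(\bar\theta)=O_p(1)$, it follows that

$$N^{-1}\sum_n\mathcal D_n(\hat f,\hat s)+\eta P(\hat\theta)=O_p(1).$$

By (5.1) and (5.2), $\|\hat\psi_1'\|=O_p(d)$.

Take $D=\lceil Ad\rceil$ equal cells, and let $\underline\psi=\inf_{I_i}|\hat\psi_1|$ on $I_i$. Then $\||\hat\psi_1|-\underline\psi\|\le\|\hat\psi_1'\|/D$, which gives the first bound for large $A$. With high probability each cell contains at least $cN/D$ of the $u_{n1}$. Lemma 3.1(iii) then gives $\int G(\hat\lambda_1^{1/2}\underline\psi)\le CN^{-1}\sum_n\mathcal D_n(\hat f,\hat s)$. ∎

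### 6.3. A direction of descent

Consider the Gaussian model with a fixed $\psi_0\in\mathcal F$ satisfying $\psi_0\ge1/2$. Here $\mathcal L(\psi_0,1)=0$. By Lemma 3.1(i), for $|g|\le1$,

$$|l_n(\psi_0+g,1)-\dot l_n(g)|\le Cw_n\sum_jg(u_{nj})^2,\qquad \dot l_n(g)=-\tfrac14\langle\mathbf A_n,\mathbf S_n-\mathbf K_n\rangle. \tag{6.8}$$

The matrix $\mathbf A_n$ is the derivative of $\varphi'$ at $\mathbf K_n$ in the direction $\mathbf a\mathbf g^{\mathsf T}+\mathbf g\mathbf a^{\mathsf T}$, where $\mathbf a=(\psi_0(u_{nj}))_j$ and $\mathbf g=(g(u_{nj}))_j$.

In an eigenbasis of $\mathbf K_n$, this derivative multiplies entries by divided differences of $\varphi'$, which are bounded above and away from zero. Hence $\|\mathbf A_n\|_F\asymp|\mathbf g|$. The conditional variance of $\langle\mathbf A_n,\mathbf S_n\rangle$ is $2\operatorname{tr}\{(\mathbf A_n\mathbf K_n)^2\}\asymp|\mathbf g|^2$. Therefore

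$$\mathbb E\dot l_n(g)=0,\qquad \mathbb E\dot l_n(g)^2\asymp\|g\|^2,\qquad |\dot l_n(g)|\le Cw_n\sum_j|g(u_{nj})|. \tag{6.9}$$

**Lemma 6.6.** *Let $D\to\infty$ with $D\le K\wedge N$. There is a random $h\in\mathbb G$, vanishing near $0$ and $1$, with $|h|\le1$ and $J(h)\le CD^{2q}$, such that with high probability*

$$\mathcal L(\psi_0+th,1)\le-ct(D/N)^{1/2}+Ct^2\qquad(0\le t\le1).$$

*Proof.* Keep every $\lceil K/D\rceil$th knot. Let $e_k$ be the B-splines of degree $m$ on these knots whose supports lie in $(0,1)$. They belong to $\mathbb G$, and their number is of order $D$. They satisfy $e_k\ge0$, $\sum_ke_k\le1$, $\|e_k\|^2\asymp1/D$ and $\sum_k|e_k^{(q)}|\le CD^q$.

Put $T_k=N^{-1}\sum_n\dot l_n(e_k)$. By (6.9), $\mathbb ET_k^2\asymp(ND)^{-1}$ and

$$\mathbb ET_k^4\le C\{(ND)^{-2}+N^{-3}D^{-1}\}\le C(ND)^{-2}.$$

Hölder's inequality gives $\mathbb E|T_k|\ge c(ND)^{-1/2}$. Thus $T=\sum_k|T_k|$ has mean at least $c(D/N)^{1/2}$.

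Replacing the $n$th curve's data by an independent copy changes $T$ by at most $C(w_n+w_n')/N$. The Efron–Stein inequality gives $\operatorname{Var}T\le C/N$, so $T\ge c(D/N)^{1/2}$ with high probability. Take $h=-\sum_k\operatorname{sign}(T_k)e_k$ and use (6.8). ∎

We also need a spline concentrated at the boundary. Given $1/K\le b\le1$, choose a knot $v$ with $1-v\asymp b$, and put $\Phi_b(u)=\{(u-v)_+/(1-v)\}^m$. Then $\Phi_b\in\mathbb G$, $0\le\Phi_b\le1$, and

$$\int\Phi_b\asymp\|\Phi_b\|^2\asymp b,\qquad J(\Phi_b)\asymp b^{1-2q},\qquad \Phi_b^{(q-1)}(1)\asymp b^{1-q}. \tag{6.10}$$

## 7. Proofs of the main results

### 7.1. Proofs of Theorem 4.1 and Corollary 4.2

Use Proposition 6.2 with the point of Lemma 5.1. Since $\ell(\hat\theta)\le\ell(\bar\theta)+1/N$, we obtain $\mathbb E\Delta^2(\hat\theta)\le C(\tau^2+\omega_R^2)$. The theorem follows from

$$\mathcal E(\hat\theta)\le2\Delta^2(\hat\theta)+C\delta^2,\qquad \eta P(\hat\theta)\le2\Delta^2(\hat\theta)+2\eta P(\bar\theta).$$

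Under the assumptions of the corollary, (5.1) and (6.3) give

$$\|\hat f-\bar f\|_\infty^2=O_p\{d(\tau^2+\omega_R^2)\}=o_p(1).$$

Also $|\bar f|^2\le B^2-1/2$ and $\mathcal E(\hat\theta)=o_p(1)$. With high probability, therefore, the bound $B$ and the ordering and sign constraints are inactive. So is the constraint on $s$ when $s_0$ is interior. ∎

### 7.2. Proof of Theorem 4.3

The upper bound is Theorem 4.1. For the lower bound we compare two estimates of the minimum of the criterion, in the spirit of Chatterjee (2014). When $R=1$, a nonzero $f\in\mathbb G$ defines a parameter with penalty $J(f)/\|f\|^2$.

**Step 1: the criterion can be lowered.** Take $\psi_0\propto1+u^q$, so that $\psi_0\in\mathbb G$ and $\psi_0^{(q)}$ is a positive constant. Put $\rho^2=d/N+\eta^2d^{2q-1}$, and let $\theta_0$ be the true parameter. We claim that, with high probability,

$$\ell(\theta_0)-\ell(\hat\theta)\ge c\rho^2. \tag{7.1}$$

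Suppose first that $\eta^2d^{2q-1}\le d/N$. Take $f=\psi_0+th$, with $h$ from Lemma 6.6 for $D=d$ and $t=\varepsilon(d/N)^{1/2}$. Since $J(h,\psi_0)=0$ and $\|f\|^{-2}\le1+Ct$, the term $\eta P$ increases by at most $C\eta t+Ct^2$. Here $\eta=o\{(d/N)^{1/2}\}$. For a small constant $\varepsilon$, the criterion therefore falls by at least $cd/N$.

Suppose next that $\eta^2d^{2q-1}>d/N$. Take $f=\psi_0-t\Phi_{1/d}$ with $t=\varepsilon\eta d^q$. By (6.10), the term $\eta P$ changes by at most

$$-ct\eta d^{q-1}+Ct^2/d+C\eta t/d.$$

By (6.8), (6.9) and Chebyshev's inequality, with high probability the loss changes by at most $Ct^2/d+O_p\{t(Nd)^{-1/2}\}$. The total change is at most

$$(-c\varepsilon+C\varepsilon^2)\eta^2d^{2q-1}+o_p(\rho^2).$$

In both cases $t\to0$, so the competitor lies in $\mathbb S_B$. Since $1/N=o(\rho^2)$, (7.1) follows.

**Step 2: this forces an $L_2$ error.** Put $g=\hat\psi_1-\psi_0$. By (5.1), $\theta_0$ is a comparison point of accuracy $C\eta d^{q-1/2}$. Proposition 6.2 gives $\mathbb E\Delta^2(\hat\theta)\le C\rho^2$. Since $Q\ge0$ and $J(g)\ge0$,

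$$\ell(\theta_0)-\ell(\hat\theta)\le|(\mathcal L-Q)(\hat f,\hat s)|+C\eta\|g^{(q-1)}\|_\infty. \tag{7.2}$$

Fix $A\ge1$. Apply Lemma 5.2 to $l_n(\psi_0+h_z,1+t)$, where $z=(g_1,x,t)\in\mathbb G\times\mathbb R^2$ and

$$h_z=g_1+x\psi_0,\qquad \|z\|_{\mathbb H}^2=A^{3/2}\|g_1\|_{Ad}^2+d^{-1/2}(x^2+t^2).$$

By (5.1), $\nu\le C(A^{-1/2}+d^{-1/2})d$. The estimator corresponds to $z=(\hat\lambda_1^{1/2}g,\hat\lambda_1^{1/2}-1,\hat s-1)$, for which

$$\|z\|_{\mathbb H}^2\le CA^{3/2}\|g\|^2+C(A^{-1/2}+d^{-1/2})\Delta^2(\hat\theta).$$

Inequality (5.1) with $D=Ad$ also gives

$$\eta\|g^{(q-1)}\|_\infty\le C\rho\,(A^{q-1/2}\|g\|+A^{-1/2}\|g\|_d).$$

Insert these bounds into (7.2), take expectations of the right side, and use (7.1). For large $N$,

$$c\rho^2\le C_A\,\mathbb E\|g\|^2+C(A^{-1/2}+d^{-1/2})\rho^2,$$

where only $C_A$ depends on $A$. Choosing $A$ large yields

$$\mathbb E\|\hat\psi_1-\psi_0\|^2\ge c\,(d/N+\eta^2d^{2q-1}). \tag{7.3}$$

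**Step 3: the remaining bias terms.** Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$. Given a partition into $D$ cells of comparable length, define $e$ on each cell $[v,v+b]$ by

$$e(u)=\chi^{(m+1)}\{(u-v)/b\}\big/\|\chi^{(m+1)}\|.$$

Then $\|e\|=1$, $|e|\le C$ and $\|e\|_{W^p}\le CD^p$. On each cell, $e$ is orthogonal to polynomials of degree at most $m$. Taylor's formula thus gives $|\int ge|\le CD^{-q}J(g)^{1/2}$ for all $g\in W^q$. For large $D$, the function $\psi_0\propto1+D^{-p}e$ lies in $\mathcal F$, and $\int\psi_0e\ge D^{-p}/2$.

If $p>q$, use the knot partition. Then $e$ is orthogonal to $\mathbb G$, so $\|\hat\psi_1-\psi_0\|\ge|\int\psi_0e|$. This is at least $cK^{-p}$ for the function above. It is at least $cK^{-m-1}$ for $\psi_0\propto1+u^{m+1}$. Together with (7.3), this proves the theorem for $p>q$.

If $p\le q$, use $D=\lceil Ad\rceil$ equal cells and $\psi_0\propto1+D^{-p}e$. The constant function $1$ gives a comparison point of accuracy $CD^{-p}$. By Proposition 6.2, $d^{-2q}\,\mathbb EJ(\hat\psi_1)\le C(d/N+D^{-2p})$. Therefore

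$$\mathbb E\|\hat\psi_1-\psi_0\|\ge\mathbb E\int(\psi_0-\hat\psi_1)e\ge\tfrac12D^{-p}-CA^{-q}\{(d/N)^{1/2}+D^{-p}\}.$$

For large fixed $A$, the right side is at least $cd^{-p}-C(d/N)^{1/2}$. Combining this with (7.3) bounds the worst-case risk below by $c(d/N+d^{-2p})$. ∎

### 7.3. Proof of Theorem 4.4

Take $\bar\theta$ from Lemma 5.1 and $B$ from Proposition 6.3.

**Step 1: $\hat\lambda_1=O_p(1)$.** Under (b), we have $G(H)\ge cH^2-C$, so the claim follows from Lemma 6.5.

Under (a), apply Proposition 6.3 to the knot partition, and put $\rho^2=K/N+d^{-2}$. Let $E$ be the union of the high cells of $\hat f$. Its measure $|E|$ and the penalty satisfy

$$|E|+\eta P(\hat\theta)=O_p(\rho^2).$$

If $d=K$, then $\|\hat\psi_1\|_\infty^2\le CK$ and $K\rho^2\to0$. If $d<K$, then $\eta=d^{-2q}$. In that case (5.1) with $D=\{1+J(\hat\psi_1)\}^{1/(2q)}$ gives $\|\hat\psi_1\|_\infty^2=O_p(1+d\rho^{1/q})$. Since $\rho^2=o(\alpha)$, we have $\rho^2(1+d\rho^{1/q})\to0$.

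In both cases $\int_E\hat\psi_1^2=o_p(1)$. Outside $E$ we have $\hat\lambda_1\hat\psi_1^2\le B^2$. Hence $\hat\lambda_1\le2B^2$ with high probability.

This argument bounds $\lambda_1$ simultaneously for all $\theta$ with $\ell(\theta)\le\ell(\bar\theta)+1/N$. With high probability that set is therefore compact, and the infimum is attained.

**Step 2: the rate.** Fix $\Lambda$ so that $\hat\lambda_1\le\Lambda$ except on an event of arbitrarily small probability. Outside that event, Corollary 6.4 gives a partition with $D\asymp d$ for which

$$U(\hat f,\hat s)+\eta P(\hat\theta)=O_p(d/N+d^{-2}). \tag{7.4}$$

By passing to subsequences, it suffices to consider two cases.

*Case $d^2/N\to0$.* The right side of (7.4) is $o_p(1/D)$, whereas one high cell contributes at least $1/D$ to $U$. So $\hat\theta\in\mathbb S_B$ with high probability. Proposition 6.2 gives $\Delta^2(\hat\theta)=O_p(\tau^2)$, and we conclude as in Section 7.1.

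*Case $d^3\ge N$, under (b).* Here $d^{-2}\le d/N$. Let $\tilde f$ be the truncation of $\hat f$. Coercivity gives $\|\hat f-\tilde f\|^2\le CU(\hat f,\hat s)$. By Lemma 6.1 and (7.4),

$$\|\mathcal C_{\hat f}-\mathcal K\|\le\|\mathcal C_{\tilde f}-\mathcal K\|+(\|\hat f\|+\|\tilde f\|)\|\hat f-\tilde f\|=O_p\{(d/N)^{1/2}\},$$

and $(\hat s-s_0)^2\le CQ(\tilde f,\hat s)=O_p(d/N)$. Now (6.1) gives $\mathcal E(\hat\theta)=O_p(d/N)$, and (7.4) bounds the penalty. ∎

### 7.4. Proof of Theorem 4.5

Put $D=K\wedge N$. Lemma 6.6, with $t=\varepsilon(D/N)^{1/2}$ for a small constant $\varepsilon$, gives $f_1=1+th\ge0$ such that $\mathcal L(f_1,1)\le-cD/N$ with high probability. We add a tall spike, which makes the penalty on the normalized function small. Let

$$f=f_1+N^{q+1}\Phi_\alpha.$$

This is allowed because $\alpha\ge1/d\ge1/K$. By (6.10), $\|f\|^2\ge cN^{2q+2}\alpha$ and $J(f)\le CN^{2q+2}\alpha^{1-2q}$. Since $\eta\le d^{-2q}=\alpha^{2q+1}$,

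$$\eta J(f)/\|f\|^2\le C\alpha.$$

Up to a term free of the parameter, $4l_n=\log\det\mathbf C_n+\mathbf y_n^{\mathsf T}\mathbf C_n^{-1}\mathbf y_n$. With $s=1$, this lies in $[0,\,C\log N+|\mathbf y_n|^2]$ for both $f$ and $f_1$. It changes only if some $u_{nj}$ falls in the support of $\Phi_\alpha$, an event of probability $O(\alpha)$. The spike therefore raises $\mathcal L$ by $O_p(\alpha\log N)=o_p(D/N)$. With high probability,

$$\ell(\hat\theta)\le-cD/N. \tag{7.5}$$

The LogDet loss satisfies (A1). The true parameter satisfies (6.4) and has $\ell(\theta_0)=0$. For each fixed $\Lambda$, Corollary 6.4 gives

$$\inf_{\lambda_1\le\Lambda}\ell(\theta)\ge-O_p(d/N+d^{-2})=-o_p(D/N).$$

Comparison with (7.5) shows that $\hat\lambda_1\to\infty$ in probability.

On the event of Lemma 6.5, the set $\{\underline\psi>\varepsilon\}$ has measure at most $C_\varepsilon/G(\varepsilon\hat\lambda_1^{1/2})=o_p(1)$. By the Cauchy–Schwarz inequality, $\int|\hat\psi_1|\le2\varepsilon+o_p(1)$ on that event. As $\varepsilon$ is arbitrary, $\|\hat\psi_1-1\|^2=2-2\int\hat\psi_1\to2$ in probability. ∎

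## 8. Discussion

The inconsistency in Theorem 4.5 comes from penalizing normalized eigenfunctions. A narrow spike carries almost all of the $L_2$ norm and leaves the rest of the fit nearly unpenalized, while the likelihood charges only the logarithm of its height. A coercive loss or a bound on the fitted variance prevents this.

For the estimator over $\mathbb S_B$, the order of the risk is determined whenever $1\ll d\ll N$ and the covariance has rank $R$. For the unrestricted estimator, some cases remain open:

- non-coercive losses outside the ranges of Theorems 4.4 and 4.5, including the logarithmic gap between them;
- coercive losses that violate (A1), when the data are not sub-Gaussian and $K\gg d\gtrsim N^{1/2}$.

We have kept $R$ and $\overline M$ fixed and, except in Corollary 4.2, confined the noise variance to a fixed interval. We do not claim that the term $\omega_R^2$ is sharp.
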